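# A one-page proof of effective linearity for the regularity of integral closures of powers of monomial ideals

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Let $R=K[X_1,\dots,X_r]$, with $K$ a field, and let $I$ be a nonzero proper monomial ideal with maximal generating degree $d$.

**Known results.** Eventual linearity of the regularity of powers and of their integral closures goes back to Cutkosky–Herzog–Trung [CHT] and Kodiyalam [K]. Hoa and Trung [HT, Theorem 4.10] showed that the slope $p$ satisfies $pn\le\operatorname{reg}\overline{I^n}\le pn+\dim R/I$ for all $n\ge1$. Hoa's main theorem [H, Theorem 3.13] makes linearity effective: it holds for
$$n\ge (r+1)(r+2)\,r^r d^{2r^2}.$$

His proof expresses local cohomology through parametric integer programs. It proves an effective periodicity theorem for those programs, using degree bounds for Hilbert bases and a zero-sum argument. It then compares slopes and invokes [HT] to remove the periodicity. This is the simplest proof, and the best general bound, that I know of. I have not been able to search the recent literature.

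**What is new.** We give a direct proof, which also yields a smaller threshold.

> **Theorem A.** There are integers $1\le p\le d$ and $0\le e\le\dim R/I$ such that
> $$pn\le \operatorname{reg}\overline{I^n}\le pn+\dim R/I\qquad\text{for all }n\ge1,$$
> $$\operatorname{reg}\overline{I^n}=pn+e\qquad\text{for all }n\ge N:=r(r+1)(d^{r-1}+1).$$

Since $N\le 2r(r+1)d^{r-1}$, this contains Hoa's theorem for all $r,d\ge1$. The exponent of $d$ drops from $2r^2$ to $r-1$.

The new idea is that, for $n\ge N$, every nonzero multigraded Betti number can be translated forwards and backwards along a vertex of the Newton polyhedron. These vertices are lattice points, so no periodicity arises. The proof uses no integer programming and assumes nothing from [CHT], [K], [HT] or [H].

Section 2 is the complete proof of Theorem A. Sections 3 and 4 are not needed for it. They give short proofs of the other principal results of [H], namely Theorems 2.12, 3.11 and 3.17, with thresholds at least as good.

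**Notation and background.** Let $\mathbf e_1,\dots,\mathbf e_r$ be the unit vectors. Put $\mathbf e_F=\sum_{k\in F}\mathbf e_k$ for $F\subseteq\{1,\dots,r\}$, and let $\deg a$ be the sum of the coordinates of $a$. Besides basic polyhedral geometry, we use three textbook facts.

* For a nonzero proper monomial ideal $J$ and $\mathfrak m=(X_1,\dots,X_r)$,
$$\operatorname{reg}J=\max\{\deg a-i:\operatorname{Tor}_i(J,K)_a\ne0\}=\max\{\deg a+i+1:H^i_{\mathfrak m}(R/J)_a\ne0\},$$
and $H^i_{\mathfrak m}(R/J)=0$ for $i>\dim R/J$.
* The ideal $\overline{I^n}$ is spanned by the monomials $X^a$ with $a\in nP$, where $P=\operatorname{conv}(V)+\mathbb R_{\ge0}^r$ is the Newton polyhedron of $I$. Its vertex set $V$ consists of exponents of minimal generators of $I$.
* (Carathéodory.) A point of a finitely generated cone in $\mathbb R^m$ is a nonnegative combination of at most $m$ of the generators.

## 2. Proof of Theorem A

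Put $J_n=\overline{I^n}$. Let $C\subset\mathbb R^{r+1}$ be the cone generated by the vectors $(v,1)$, $v\in V$, and $(\mathbf e_k,0)$, $1\le k\le r$. For $a\in\mathbb Z^r$ and $n\ge1$,
$$X^a\in J_n\iff(a,n)\in C.$$

**Lemma 1.** *The cone $C$ is defined by finitely many inequalities $\ell\ge0$, where each $\ell$ is a linear form with integer coefficients and $0\le\ell(\mathbf e_k,0)\le d^{r-1}$ for all $k$.*

*Proof.* The cone is full-dimensional, so its facet forms can be taken as $\ell(z)=\pm\det(z,g_1,\dots,g_r)$ with generators $g_j$. If $\ell(\mathbf e_k,0)\neq0$, expand this determinant along all rows of the form $(\mathbf e_j,0)$. What remains has rows $(w_0,1),\dots,(w_s,1)$, where $s\le r-1$ and the $w_j$ lie in the simplex $\{w\in\mathbb R^s_{\ge0}:\deg w\le d\}$. Its absolute value is $s!\operatorname{vol}\operatorname{conv}(w_0,\dots,w_s)\le d^s$. ∎

Below, $\ell$ ranges over these forms. We recall what the Koszul and Čech complexes give in a fixed degree $a\in\mathbb Z^r$ (compare [MS, Theorem 1.34] and [T]). In both complexes the summand indexed by $F$ has dimension at most one, and the maps between nonzero summands are the usual signs.

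**(K)** *For each $i$, $\dim\operatorname{Tor}_i(J_n,K)_a$ depends only on the family $\{F:(a-\mathbf e_F,n)\in C\}$.*

Indeed, the Koszul summand indexed by $F$ is $(J_n)_{a-\mathbf e_F}$.

**(Č)** *For each $i$, $\dim H^i_{\mathfrak m}(R/J_n)_a$ depends only on which coordinates of $a$ and which values $\ell(a,n)$ are negative.*

Indeed, the Čech summand indexed by $F$ is nonzero exactly when $a_k\ge0$ for all $k\notin F$ and $X^{a+m\mathbf e_F}\notin J_n$ for all large $m$. The latter condition says that some $\ell$ has $\ell(\mathbf e_F,0)=0$ and $\ell(a,n)<0$.

**Lemma 2 (translation).** *If $n\ge N$ and $\operatorname{Tor}_i(J_n,K)_a\ne0$, then there is $v\in V$ such that*
$$\operatorname{Tor}_i(J_{n+t},K)_{a+tv}\ne0\qquad\text{for all integers }t\ge-r.$$

*Proof.* Some $(a-\mathbf e_F,n)$ lies in $C$, so $(a,n)\in C$. Write $(a,n)$ as a nonnegative combination of at most $r+1$ generators. The coefficients of the generators $(v,1)$ sum to $n$. Hence, for some $v\in V$,
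$$(a,n)=\lambda(v,1)+z,\qquad z\in C,\qquad \lambda\ge\frac n{r+1}\ge rd^{r-1}+r.$$
For every $\ell$ and $F$,
$$\ell(a+tv-\mathbf e_F,\,n+t)=\ell(z)+(\lambda+t)\,\ell(v,1)-\ell(\mathbf e_F,0).$$
If $\ell(v,1)=0$, this does not depend on $t$. Otherwise $\ell(v,1)\ge1$, and the expression is nonnegative for all $t\ge-r$, because $\lambda+t\ge rd^{r-1}\ge\ell(\mathbf e_F,0)$. So the family in (K) is the same at $(a+tv,n+t)$ as at $(a,n)$. ∎

**Proof of Theorem A.** Put $p=\max_{v\in V}\deg v$, so that $1\le p\le d$, and put $\varepsilon_n=\operatorname{reg}J_n-pn$. For $v\in V$, the point $nv$ is a vertex of $nP$, so $X^{nv}$ is a minimal generator of $J_n$. Thus $\varepsilon_n\ge0$.

For $n\ge N$, apply Lemma 2 to a pair $(i,a)$ with $\deg a-i=\operatorname{reg}J_n$. This gives an integer $g_n=p-\deg v\ge0$ with
$$\varepsilon_{n+t}\ge\varepsilon_n-t\,g_n\qquad\text{for all }t\ge-r.\tag{$*$}$$

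*Step 1: the sequence is bounded.* Taking $t=-1$ gives $\varepsilon_{n-1}\ge\varepsilon_n$ for $n\ge N$. So some integer $B\ge0$ satisfies $\varepsilon_n\le B$ for all $n\ge1$.

*Step 2: $\varepsilon_n\le\dim R/I$ for all $n\ge1$.* Suppose $H^i_{\mathfrak m}(R/J_n)_a\ne0$. For large $m$, the pair $(ma+B\mathbf e_1,\,mn)$ has the same pattern of negative values in (Č) as $(a,n)$, since each value is multiplied by $m$ and increased by a nonnegative constant. Therefore
$$m\deg a+B+i+1\le\operatorname{reg}J_{mn}\le pmn+B,$$
which forces $\deg a<pn$. Hence $\deg a+i+1\le pn+i\le pn+\dim R/I$, as required.

*Step 3: the sequence is constant for $n\ge N$.* Taking $t=-r$ in $(*)$ gives
$$r\,g_n\le\varepsilon_{n-r}-\varepsilon_n\le\dim R/I<r,$$
so $g_n=0$. Now $t=1$ gives $\varepsilon_{n+1}\ge\varepsilon_n$, and Step 1 gives the reverse inequality. The theorem follows with $e=\varepsilon_N$. ∎

## 3. The integer programming theorem

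Let $0\ne A\in\mathbb Z^{s\times r}$, $b,c\in\mathbb Z^s$ and $\omega\in\mathbb Z^r$. Put
$$M_n=\sup\{\omega\cdot x: x\in\mathbb N^r,\ Ax\le nb+c\}.$$
As is implicit in [H], we assume that no row of $[A\ b]$ is zero. Such a row is either redundant or makes every program infeasible. Let $D\le D'\le\Delta$ be the largest absolute values of the minors of $A$, $[A\ b]$ and $[A\ b\ c]$.

> **Theorem B.** Suppose $\mathcal P=\{x\ge0:Ax\le b\}$ is full-dimensional and $\varphi=\max_{x\in\mathcal P}\omega\cdot x$ is finite. Let $S$ be the set of integers $j\ge1$ such that $j\mathcal P$ contains a lattice point of value $j\varphi$. Then $M_n-\varphi n$ is finite and periodic with period $\gcd S$ for
> $$n\ge N_0:=(r+1)D^2+\Delta-D.$$

This contains [H, Theorem 2.12]. The period there is the gcd of a subset of $S$. The threshold there, $(r+1)D'(D-1)+(r+2)\Delta-D$, is at least $N_0$ because $D',\Delta\ge D$.

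Eventual periodicity goes back to Gomory [G] and Wolsey. Our proof replaces the Hilbert bases and the zero-sum argument of [H] by a single exchange, of the kind familiar from the knapsack problem [GG].

*Proof.* Each nonempty polyhedron $\{x\ge0:Ax\le nb+c\}$ has the same recession cone as $\mathcal P$, so $M_n<\infty$. Put $f(n)=M_n-\varphi n\in\mathbb R\cup\{-\infty\}$. Adding lattice points gives
$$f(n+j)\ge f(n)\qquad(j\in S).\tag{1}$$
By Cramer's rule, each vertex of $\mathcal P$ has a common denominator at most $D$. An optimal vertex thus gives $q\in S$ with $q\le D$, and a lattice point $u\in q\mathcal P$ with $\omega\cdot u=q\varphi$.

Let $n\ge N_0$, and let $x$ be any feasible lattice point for $M_{n+q}$. Then $(x,n+q)$ lies in the pointed polyhedron $Q=\{(x,y)\ge0:Ax-yb\le c\}$. By the Minkowski–Weyl decomposition and Carathéodory's theorem,
$$(x,n+q)=(w,h)+\sum_{k=1}^{r+1}\lambda_k(u_k,q_k),\qquad\lambda_k\ge0.$$
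Here $(w,h)$ is a convex combination of vertices of $Q$, so $h\le\Delta$ by Cramer's rule. The $(u_k,q_k)$ are primitive integer vectors on extreme rays of the recession cone $\{(x,y)\ge0:Ax\le yb\}$. Either $q_k=0$ or $u_k/q_k$ is a vertex of $\mathcal P$, so $q_k\le D$. Now
$$\sum_k\lambda_kq_k\ge n+q-\Delta\ge(r+1)D^2-(D-q)\ge(r+1)Dq.$$
Hence some $k$ has $q_k\ge1$ and $\lambda_k\ge q$. Consequently
$$(x',n):=(x,n+q)-q\,(u_k,q_k)+(q_k-1)(u,q)$$
is a lattice point of $Q$. Since $\omega\cdot u_k\le q_k\varphi$, we have $\omega\cdot x'\ge\omega\cdot x-q\varphi$. Together with (1), this proves $f(n+q)=f(n)$ for $n\ge N_0$.

An interior point $\gamma$ of $\mathcal P$ satisfies $A\gamma<b$, so rounding $n\gamma$ gives a feasible lattice point for all large $n$. By periodicity, $f(n)$ is finite for all $n\ge N_0$.

Finally, for $j\in S$ and $n\ge N_0$, (1) gives $f(n)\le f(n+j)\le f(n+qj)=f(n)$. So every element of $S$ is a period, and hence so is $\gcd S$. ∎

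## 4. The $a_i$-invariants and symbolic powers

Recall that $a_i(R/J)=\sup\{\deg a:H^i_{\mathfrak m}(R/J)_a\ne0\}$, which is never $+\infty$.

> **Theorem C.** Let $A\in\mathbb N^{s\times r}$ and $b\in\mathbb Z^s$, and let $D\ge1$ bound the absolute values of the minors of $A$. Suppose the ideals $J_n=(X^a:a\in\mathbb N^r,\ Aa\ge nb)$ are nonzero and proper. For $n\ge2r^2D^3$, each of the functions $a_i(R/J_n)$ and $\operatorname{reg}J_n$ is either identically $-\infty$ or of the form $\varphi n+(\text{a periodic function of }n)$.

The proof uses the rounding argument of Cook–Gerards–Schrijver–Tardos [CGST], which here gives periodicity and a bound on the periodic part at once.

*Proof.* Append the identity matrix to $A$ and zeros to $b$. This does not change $J_n$, and $D$ still bounds the minors. For each set $T$ of rows, define a *cell*
$$W=\{x\in\mathbb R^r: A_jx<b_j\ (j\in T),\quad A_jx\ge b_j\ (j\notin T)\}.$$
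The derivation of (Č) used only $\ell(\mathbf e_k,0)\ge0$, so it applies to the forms $A_ja-nb_j$. Thus $\dim H^i_{\mathfrak m}(R/J_n)_a$ depends only on the cell containing $a/n$. It follows that $a_i(R/J_n)$ is the maximum of
$$M_n(W)=\sup\{\deg a:a\in nW\cap\mathbb Z^r\}$$
over the finitely many cells on which this cohomology is nonzero.

Fix such a cell. The function $\deg$ is bounded above on $\overline W$, since otherwise an integral recession direction would make some $a_i(R/J_n)$ equal to $+\infty$. As $\overline W$ lies in an orthant, the maximum $\varphi$ of $\deg$ is attained at a vertex $v$. Choose $1\le q\le D$ with $qv\in\mathbb Z^r$.

**Claim.** *For $n>rD^2$, the function $f(n)=M_n(W)-\varphi n$ has period $q$ and takes values in $[-r^2D,0]$.*

Take any $n$ for which $nW$ contains a lattice point, and let $a$ be an optimal one. Consider the pointed cone of vectors $g$ such that each $A_jg$ is zero or has the sign of $A_j(a-nv)$. Its extreme rays are generated by cofactor vectors of $r-1$ rows of $A$. These are integer vectors with $|A_jg|\le D$ for all $j$. By Carathéodory's theorem,
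$$a=nv+\sum_k\mu_kg_k$$
with at most $r$ such vectors $g_k$ and all $\mu_k>0$.

If $0\le\mu_k'\le\mu_k$, then for every row $j$,
$$A_j\Bigl(nv+\sum_k\mu'_kg_k\Bigr)=(1-\theta_j)A_j(nv)+\theta_jA_ja$$
for some $\theta_j\in[0,1]$. We may take $\theta_j>0$ if all $\mu'_k>0$. So the point $nv+\sum_k\mu'_kg_k$ lies in $n\overline W$, and it lies in $nW$ if all $\mu_k'>0$. In particular, optimality of $v$ gives $\deg g_k\le0$.

Choose $\mu_k'\in(0,1]$ with $\mu_k-\mu'_k\in\mathbb N$, and put $w=\sum_k\mu'_kg_k$. Then $nv+w$ is a lattice point of $nW$ of degree at least $\deg a$, so it is also optimal. Moreover $|A_jw|\le rD$ for all rows, including the identity rows. Hence $f(n)=\deg w\in[-r^2D,0]$.

Now let $m>rD^2$ with $m\equiv n\pmod q$. The point $mv+w$ is integral, and
$$A_j(mv+w)-mb_j=m(A_jv-b_j)+A_jw.$$
If $A_jv=b_j$, this is independent of $m$. Otherwise the first term has absolute value at least $m/q>rD$ and determines the sign. So $mv+w\in mW$, and $f(m)\ge f(n)$.

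Since $A\ge0$, the cell $W$ contains a small cube $x+[0,\eta]^r$. Thus $nW$ contains a lattice point for every large $n$. The last inequality therefore shows that $f(m)$ is finite for all $m>rD^2$. Exchanging $m$ and $n$ proves the Claim.

Each of $a_i(R/J_n)$ and $\operatorname{reg}J_n-1$ is a maximum of finitely many terms $M_n(W)+c$, with constants $0\le c\le r$. Distinct slopes of these terms differ by at least $1/D^2$. For $n\ge2r^2D^3$ we have $n/D^2\ge r^2D+r$, so only the terms of largest slope matter. Their maximum has the required form. ∎

**Consequences.**

* For $J_n=\overline{I^n}$, Lemma 1 and Hadamard's inequality allow $D=r^{r/2}d^{r(r-1)}$. The threshold is $2r^{2+3r/2}d^{3r(r-1)}$, which gives [H, Theorem 3.11(ii)].
* Theorem 3.11(i) of [H] has a threshold of at least $2r^2D^3$, with $D$ computed from the submatrices occurring in his programs. This form follows too. If the coordinates in $G$ are negative on a cell, only sets $F\supseteq G$ contribute in (Č). The original rows that do not vanish on $G$ may therefore be omitted from that cell, which leaves Hoa's submatrix.
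* For symbolic powers of a square-free monomial ideal, $A$ is the $0/1$ incidence matrix of the minimal primes and $b=(1,\dots,1)$. Taking $D=r^{r/2}$ gives the threshold $2r^{2+3r/2}$, which is [H, Theorem 3.17].

## Credits

Describing the facets by determinants, as in Lemma 1, follows the work of Hoa and T. N. Trung. Facts (K) and (Č) are the observations behind the formulas of Hochster and Takayama. To my recollection, the dilation in Step 2 is in the spirit of [HT]. I have not seen Lemma 2, or its use through $(*)$, elsewhere.
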